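\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Semistable models of Hilbert schemes]{Semistable degenerations of Hilbert schemes of points and the obstruction at a triple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

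\begin{document}

\begin{abstract}
Let $X\to C$ be a projective semistable degeneration of surfaces. When the central fibre has no triple points and a bipartite dual graph, Gulbrandsen, Halle, Hulek and Zhang showed that the Hilbert schemes of $n$ points on the smooth fibres have a dlt model whose dual complex is a symmetric product. For every $n$, with no base change and no condition on the graph, we construct a projective model with smooth total space, simple normal crossing central fibre and the same dual complex. It is a crepant resolution of the relative symmetric product. We also prove that the absence of triple points is necessary: if there is one, no such resolution exists for any $n\geqslant 6$.
\end{abstract}

\maketitle

\section{Introduction}

When a smooth surface degenerates, so does its Hilbert scheme of $n$ points. Even for a semistable degeneration $X\to C$, the relative Hilbert scheme is singular, and one wants a better model. Nagai \cite{Na1,Na2} raised the problem of finding one that is both semistable and minimal. He solved it for $n=2$ when the central fibre $X_0$ has no triple points.

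For general $n$, the paper \cite{GHHZ} studies the GIT degeneration $I^n_{X/C}$ of \cite{GHH}. It assumes that $X_0$ has no triple points and that its dual graph $\Gamma$ is bipartite. Its main theorem is that $I^n_{X/C}$ is a dlt model, and its dual complex is shown to be $\Sym^n(\Gamma)$. The total space has quotient singularities, so semistability and a logarithmic symplectic form are obtained only on a Deligne--Mumford stack.

In this paper we show that these singularities can be avoided for all $n$ over the original curve $C$. We also show that this is no longer true once $X_0$ has a triple point.

\subsection{The main results}

By a \emph{semistable degeneration of surfaces} we mean a flat projective morphism $X\to C$ from a smooth threefold to a smooth pointed curve $0\in C$. It is required to have connected fibres and to be smooth over $C^*=C\setminus\{0\}$, and $X_0=\sum_{v\in V}X_v$ is required to be a reduced simple normal crossing (snc) divisor. We write $X^n$, $X^{(n)}$ and $X^{[n]}$ for the fibre power, the symmetric product and the Hilbert scheme, all relative to $C$.

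\begin{definition}
A \emph{semistable crepant model of degree $n$} is a projective birational morphism $\pi\colon Y\to X^{(n)}$, equal to the Hilbert--Chow morphism over $C^*$, such that $Y$ is smooth, $Y_0$ is a reduced snc divisor, and $K_Y=\pi^*K_{X^{(n)}}$.
\end{definition}

Fix a total order on $V$, and orient the edges of the dual graph accordingly. Every bipartite orientation arises in this way.

\begin{theorem}\label{thm:existence}
Assume that $X_0$ has no triple points, and let $\Gamma$ be its dual graph. For every $n$ there is a semistable crepant model $H^n_{X/C}$ of degree $n$, given by an explicit blowup of the main component of $X^{[n]}$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] The dual complex of its central fibre is isomorphic to $\Sym^n(\Gamma)$ as a $\Delta$-complex.
\item[\rm(ii)] If $K_X$ is semi-ample over $C$, then $H^n_{X/C}$ is a good minimal model.
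\item[\rm(iii)] If $K_{X/C}$ is trivial, then $H^n_{X/C}$ carries a nowhere degenerate relative logarithmic $2$-form.
\end{enumerate}
\end{theorem}

In particular, a projective type II Kulikov degeneration of K3 surfaces gives a projective Kulikov degeneration of their Hilbert schemes, in every dimension and over the same base.

One would like to remove the hypothesis on triple points. Our second result shows that this is impossible.

\begin{theorem}\label{thm:obstruction}
If $X_0$ has a triple point, then there is no semistable crepant model of any degree $n\geqslant6$.
\end{theorem}

So semistable crepant models exist in all degrees if and only if $X_0$ has no triple points. For canonically polarized degenerations, every minimal model maps to $X^{(n)}$, and we obtain an intrinsic statement.

\begin{corollary}\label{cor:ample}
Assume that $K_X$ is ample over $C$, and let $n\geqslant 6$. The family $X^{[n]}|_{C^*}$ extends to a projective family $Y\to C$ with $Y$ smooth, $Y_0$ reduced snc and $K_Y$ nef over $C$ if and only if $X_0$ has no triple points.
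\end{corollary}

Some lower bound on $n$ is needed in Theorem \ref{thm:obstruction}.

\begin{proposition}\label{prop:two}
Every semistable degeneration of surfaces has a semistable crepant model of degree $2$.
\end{proposition}

We do not decide the cases $n=3,4,5$ in the presence of a triple point. Theorem \ref{thm:obstruction} also says nothing about non-projective models. For type III degenerations of K3 surfaces, it does not exclude Kulikov models to which the Hilbert--Chow morphism fails to extend.

\subsection{Related work}

Nagai \cite{Na2,Na3} obtained $I^n_{X/C}$ independently by toric methods. Tschanz \cite{T1,T2} extended the method of expanded degenerations to triple points. Shafi and Tschanz \cite{ST} globalized her construction and obtained type III degenerations of Hilbert schemes of K3 surfaces. In all these constructions the semistable object is a stack, and its coarse space has quotient singularities. The paper \cite{HHZ} surveys this work and treats generalized Kummer varieties. For minimal dlt models of hyperk\"ahler varieties see \cite{KLSV}, and for the skeleta of Hilbert schemes see \cite{BM}.

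Our construction uses no expansions. It follows Nagai's original idea \cite{Na1} of blowing up $X^{[n]}$. The centres come from the theory of complete collineations \cite{Va}, in the form used by Faltings \cite{Fa} and Kausz \cite{Ka}. To prove smoothness we combine the log homogeneity of that space (see \cite{Br} for this notion) with Nakajima's description of the Hilbert scheme as a Hamiltonian reduction \cite{Nak}. The proof of Theorem \ref{thm:obstruction} finds incompatible inequalities for an ample divisor, in the spirit of Hironaka's non-projective threefold.

\subsection{Organization of the paper}

Section \ref{sec:crepant} collects general facts on crepant models. Section \ref{sec:local} treats the local model $t=xy$, and Section \ref{sec:global} proves Theorem \ref{thm:existence}. Section \ref{sec:triple} proves Theorem \ref{thm:obstruction} and Corollary \ref{cor:ample}, and Section \ref{sec:two} proves Proposition \ref{prop:two}.

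\subsection{Convention}

The ground field $\kk$ is algebraically closed of characteristic $0$. We shrink $C$ so that it is affine and has an \'etale coordinate $t$ vanishing only at $0$. The \emph{main component} of $X^{[n]}$ is the closure of $X^{[n]}|_{C^*}$. An \emph{lc place} of a pair is a divisorial valuation of log discrepancy $0$, normalized to have value group $\ZZ$.

\section{Crepant models}\label{sec:crepant}

In this section $X\to C$ need only be quasi-projective.

The fibre power $X^n$ is toroidal with boundary $X^n_0$. Its local models are given by cones over products of simplices, so it is Gorenstein and canonical. The lc places of $(X^n,X_0^n)$ are monomial valuations. They are given by $n$-tuples of lattice points, all of the same height, in the cone over the dual complex of $X_0$.

Since the fibres are surfaces, $\fS_n$ acts freely in codimension one, and stabilizers act trivially on the fibres of the canonical bundle. Hence $X^{(n)}$ is Gorenstein and klt, and therefore canonical.

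\begin{lemma}\label{lem:lc}
Every lc place $w$ of $(X^{(n)},X^{(n)}_0)$ with $w(t)>0$ is the restriction of a monomial valuation of $X^n$ given by $n$ lattice points of height $w(t)$. The same holds if $X$ is the toric threefold $\A^3/G$ with $t=xyz$, where $G\subset \mathrm{SL}_3$ is a finite diagonal group.
\end{lemma}

\begin{proof}
Let $\tilde w$ be an extension of $w$ to $X^n$. Its log discrepancy is that of $w$ times the ramification index. So it is an lc place, and hence monomial.

The restrictions of $\tilde w$ to the $n$ factors have residue fields of transcendence degree $2$. These are algebraically independent inside the residue field of $\tilde w$, and the stabilizer of $\tilde w$ permutes them. The inertia group is therefore trivial, and the ramification index is $1$.
\end{proof}

\begin{proposition}\label{prop:general}
Let $\pi\colon Y\to X^{(n)}$ be a semistable crepant model, with $n\geqslant2$.
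\begin{enumerate}
\item[\rm(i)] The only $\pi$-exceptional divisor is the closure $E$ of the exceptional divisor of the Hilbert--Chow morphism. The components $Y_\lambda$ of $Y_0$ are indexed by the $\lambda\in\NN^V$ with $|\lambda|=n$. A general point of $Y_\lambda$ has $\lambda_v$ distinct points on $X_v$.
\item[\rm(ii)] If $K_X$ is semi-ample over $C$, so is $K_Y$.
\item[\rm(iii)] A generator $\omega$ of $K_{X/C}$ induces a nowhere degenerate section $\sigma$ of $\Omega^2_{Y/C}(\log Y_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A component of $Y_0$ is an lc place $w$ with $w(t)=1$. By Lemma \ref{lem:lc} it is given by $n$ vertices of the dual complex. This proves (i).

For (ii), let $P_1,\dots,P_n$ be points of a fibre. Choose a section $s$ of a fixed base point free multiple of $K_{X/C}$ that vanishes at none of them. Then $s^{\boxtimes n}$ descends to a pluricanonical section on $X^{(n)}$ that does not vanish at $\sum P_i$. Now pull back by $\pi$.

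For (iii), put $\sigma=\sum\mathrm{pr}_i^*\omega$. This form is regular and nondegenerate over $C^*$ by \cite{Be}. It is so at the generic point of each $Y_\lambda$ by (i). Since $\Omega^2_{Y/C}(\log Y_0)$ is locally free and the degeneracy locus is a divisor, it is so everywhere.
\end{proof}

\section{The local model}\label{sec:local}

In this section $X=\A^3$, with coordinates $x,y,z$, and $t=xy$. Multiplication by $x$ is an endomorphism of the tautological rank $n$ bundle on $X^{[n]}$. Let $H$ be the blowup of the main component along the product of the ideals of minors, of all sizes, of this endomorphism.

\begin{proposition}\label{prop:local}
The variety $H$ is smooth, $H_0$ is a reduced normal crossing divisor, and $H\to X^{(n)}$ is crepant.
\end{proposition}

\subsection{Complete collineations}

Let $A$ be a square matrix over a local ring, whose determinant is not a zero divisor. Write $I_j(A)$ for its ideal of $j\times j$ minors. We call $A$ \emph{diagonalizable} if it is equivalent to a diagonal matrix in which each entry divides the next.

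This holds if and only if all $I_j(A)$ are principal. Indeed, if $I_1(A)$ is principal, some entry $a$ generates it. Using $a$ as a pivot gives $A\sim (a)\oplus A'$ with $I_j(A)=aI_{j-1}(A')$, and we continue by induction.

Put $\fg=\mathfrak{gl}_n$. Let $M\subset\fg^2\times\A^1$ be the closure of the set of triples $(A,B,t)$ with $AB=t\cdot 1$ and $t\neq0$. Let $\widetilde M$ be the blowup of $M$ along $\prod_jI_j(A)$. The group $\GL_n\times\GL_n$ acts on both, by $(A,B)\mapsto(g_1Ag_2^{-1},g_2Bg_1^{-1})$. Write $U_-$ and $U_+$ for the lower and upper unipotent groups.

\begin{lemma}\label{lem:collineations}
The variety $\widetilde M$ is smooth, with reduced normal crossing central fibre. The action induces a surjection from $\fg\oplus\fg$ onto the relative logarithmic tangent bundle of $\widetilde M\to\A^1$.
\end{lemma}

\begin{proof}
By the pivoting above, $\widetilde M$ is covered by the translates of the open set on which each $I_j(A)$ is generated by the leading principal minor. On this open set
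\[
A=u_-\,\mathrm{diag}(a_1,\dots,a_n)\,u_+,\qquad a_i=s_0\cdots s_{i-1},\qquad t=s_0\cdots s_n,
\]
for regular functions $u_\pm$ with values in $U_\pm$ and regular functions $s_i$. Here $a_n$ divides $t$ because $B$ is regular.

Conversely, these formulas define a morphism $U_-\times\A^{n+1}\times U_+\to M$ on which the ideals of minors become invertible. The two constructions are mutually inverse for $t\neq0$, and hence everywhere. This proves the first assertion.

Every orbit contains a point of this chart with $u_\pm=1$. At such a point, $U_-\times U_+$ supplies the tangent directions of $U_\pm$. The diagonal torus supplies the vector fields $\sum c_is_i\partial_{s_i}$ with $\sum c_i=0$. This proves the second assertion.
\end{proof}

\subsection{Hamiltonian reduction}

Dualize the surjection of Lemma \ref{lem:collineations}. This exhibits the relative logarithmic cotangent bundle $\mathcal T$ of $\widetilde M$ as a closed subvariety of $\widetilde M\times\fg^2$. Use the trace pairing, and change the sign of the second factor. Then, over $t\ne0$, the bundle $\mathcal T$ consists of the pairs $(Z_1,Z_2)$ with $Z_1A=AZ_2$, and its tautological form is $\tr(Z_1\,dA\,A^{-1})$.

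Let $\mathcal W=\mathcal T\times\kk^n\times(\kk^n)^*$, with coordinates $v,w$ on the last two factors. This is the relative logarithmic cotangent bundle of $\widetilde M\times\kk^n$. The differential $\omega$ of its tautological form is thus a nondegenerate relative logarithmic $2$-form.

The diagonal $\GL_n$ acts on $\mathcal W$ with moment map
\[
\mu=Z_1-Z_2+vw.
\]
This means that $d\tr(\mu\xi)=-\iota_{\xi_{\mathcal W}}\omega$, where $\xi_{\mathcal W}$ is the logarithmic vector field defined by $\xi\in\fg$. Let $N\subset\mu^{-1}(0)$ be the open subscheme on which $v$ generates $\kk^n$ under $A$, $B$ and $Z_1$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
\textsc{Step 1.} We show that $N$ is smooth and that $N_0$ is a reduced normal crossing divisor.

Suppose that $d\mu$ is not surjective on the relative logarithmic tangent space at a point of $N$. Since $\omega$ is nondegenerate, $\xi_{\mathcal W}$ vanishes there for some $\xi\ne0$. Then $\xi$ commutes with $A$, $B$ and $Z_1$, and $\xi v=0$. This forces $\xi=0$, a contradiction.

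Logarithmic tangent vectors are tangent to the strata of $\mathcal W_0$. So along $N$ the map $\mu$ is a submersion on every stratum, and on every fibre over $t\neq 0$. This gives the claim. In particular, the locus $t\ne0$ is dense in $N$.

\textsc{Step 2.} We show that $N$ is a $\GL_n$-torsor over $H$.

At a point of $N$ with $t\ne0$ we have $[A,Z_1]+(Av)w=0$. Both $A^{-1}$ and $B$ are polynomials in $A$, so $Av$ generates $\kk^n$ under $A$ and $Z_1$. By \cite[Proposition 2.8]{Nak}, a relation $[B_1,B_2]+v'w=0$ forces $w$ to vanish on the subspace generated by $v'$ under $B_1,B_2$. Hence $w=0$. By density, on all of $N$ we have $w=0$ and $Z_1=Z_2=:Z$, and the matrices $A,B,Z$ commute.

The frame bundle $R$ of the tautological bundle on $X^{[n]}$ is the scheme of commuting triples $(A,B,Z)$ with $AB=t$, together with a cyclic vector $v$. We have shown that $N$ is a reduced closed subscheme of the cyclic locus in $\widetilde M\times\fg\times\kk^n$. It agrees with $R$ over $t\ne0$, and this part is dense. Hence $N$ is the blowup along $\prod I_j(A)$ of the closure of $R|_{t\neq0}$ in $R$. In other words, $N=R\times_{X^{[n]}}H$. By Step 1, $H$ is smooth and $H_0$ is reduced with normal crossings.

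\textsc{Step 3.} We prove crepancy.

The relative logarithmic tangent bundle of $N$ is $\ker d\mu$, which is the $\omega$-orthogonal of $\fg$. So $\omega$ descends to a nondegenerate relative logarithmic form $\sigma$ on $H$. Evaluating on diagonal matrices gives $\sigma=\sum dz_i\wedge dx_i/x_i$. The form $\sigma^n\wedge dt$ thus generates both $K_H$ and $K_{X^{(n)}}$.
\end{proof}

\section{The semistable structure}\label{sec:global}

Assume now that $X\to C$ has no triple points. For $v\in V$ let $X_{\leqslant v}=\sum_{u\leqslant v}X_u$. The canonical sections of these divisors induce a map of tautological bundles on $X^{[n]}$,
\[
\Phi\colon\bigoplus_{v\in V}\cO^{[n]}\longrightarrow\bigoplus_{v\in V}\cO(X_{\leqslant v})^{[n]},
\]
which is an isomorphism over $C^*$.

\begin{definition}
The model $H^n_{X/C}$ is the blowup of the main component of $X^{[n]}$ along $\prod_jI_j(\Phi)$.
\end{definition}

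We recall the $\Delta$-complex $\Sym^n(\Gamma)$ from \cite[Section 6]{GHHZ}. Each cube of $\Gamma^n$ is triangulated by the hyperplanes on which two of its oriented coordinates agree. The vertices of each simplex then form a chain in the product order on $V^n$. One puts $\Sym^n(\Gamma)=\Gamma^n/\fS_n$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Write $H=H^n_{X/C}$. It is projective over $X^{(n)}$ and agrees with $X^{[n]}$ over $C^*$.

\textsc{Step 1.} We compare $H$ with the local model.

Take a cycle in $X_0^{(n)}$ with support $P_1,\dots,P_r$. Choose \'etale maps from neighbourhoods of the $P_i$ to the model $t=xy$, sending the $P_i$ to distinct points. At a double point, let $x$ be an equation of the component with the smaller index. At a smooth point, let $x$ be a unit. This identifies the symmetric products \'etale locally, together with the Hilbert schemes over them. The operator $A$ of multiplication by $x$ splits as $\bigoplus A_i$, with one summand for each $P_i$.

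Near $P_i$, the equation of $X_{\leqslant v}$ is $1$, $x$ or $t$ up to a unit. If $P_i$ is a double point, then $x$ occurs for some $v$. So $\Phi$ is equivalent to a direct sum of copies of the $A_i$ and of the scalars $1$ and $t$, in which every non-invertible $A_i$ occurs.

Now work over a local ring in which $t$ is not a zero divisor. The cokernel of a diagonalizable matrix is a sum of cyclic modules, and these have local endomorphism rings. By the Krull--Schmidt theorem, each direct summand is isomorphic to a partial sum. Ideals of minors are Fitting ideals of the cokernel, so a direct summand of a diagonalizable matrix is diagonalizable.

It follows that $A$ is diagonalizable if $\Phi$ is. Conversely, suppose that $A$ is diagonalizable. Then so are the $A_i$, and their diagonal entries together form a chain of divisors of $t$. Hence $\Phi$ is diagonalizable.

By the universal property of blowing up, $H$ agrees \'etale locally over $X^{(n)}$ with the local model. By Proposition \ref{prop:local}, it is smooth and crepant, and $H_0$ is a reduced normal crossing divisor.

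\textsc{Step 2.} We show that $H_0$ is snc and compute its dual complex.

Every stratum of $H_0$ is the centre of an lc place. By Lemma \ref{lem:lc}, it dominates the image in $X^{(n)}$ of a product of strata of $X_0$. These strata are curves or surfaces. So every stratum of $H_0$ meets the preimage of the open set $U\subset X^{(n)}$ of reduced cycles.

Pull $H$ back along $X^n\to X^{(n)}$, which is an $\fS_n$-torsor over $U$. Locally $A$ becomes $\mathrm{diag}(x_1,\dots,x_n)$, and the blowup is the universal modification that orders the $x_i$ by divisibility. This is the toroidal resolution given by the above triangulation of $\Gamma^n$. Hence the strata of $H_0$ correspond to the $\fS_n$-orbits of simplices, compatibly with specialization.

Two distinct members of a chain in $V^n$ are never in the same orbit. So no component of $H_0$ has two branches along a stratum, and $H_0$ is snc. Its dual complex is $\Gamma^n/\fS_n$.

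Thus $H$ is a semistable crepant model satisfying (i). Assertions (ii) and (iii) follow from Proposition \ref{prop:general}, since $H_0$ is principal.
\end{proof}

\section{The obstruction at a triple point}\label{sec:triple}

We first prove an inequality for ample divisors on local models of degree $4$. We then place four points at the triple point and distribute the remaining ones in several ways. The resulting inequalities are incompatible.

\subsection{An inequality in degree four}

In this subsection $X=\A^3$ and $t=xyz$. The components $X_1,X_2,X_3$ of $X_0$ are given by $x=0$, $y=0$ and $z=0$. The torus $\TT=\mathbb G_m^3$ acts on $X$ and on the affine variety $S=X^{(4)}$. Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$.

\begin{proposition}\label{prop:inequality}
Let $Y\to S$ be a $\TT$-equivariant semistable crepant model of degree $4$, and suppose that
\[
D=\sum_\lambda h(\lambda)Y_\lambda-\theta E
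\]
is ample, with $\theta>0$. Then for at least two indices $i\in\{1,2,3\}$ we have
\begin{equation}\tag{$*_i$}
h(2e_i+2e_j)+h(2e_i+2e_l)\leqslant h(3e_i+e_j)+h(e_i+e_j+2e_l)
\end{equation}
for both orderings $(j,l)$ of the other two indices.
\end{proposition}

We may assume that $D$ is very ample. We shall repeatedly use the functions $\prod x_i$, $\prod y_i$ and $\prod z_i$ on $Y$. They are units away from $Y_0$, and they vanish along $Y_\lambda$ to orders $\lambda_1$, $\lambda_2$ and $\lambda_3$.

\subsubsection{}
Call a subscheme of $X_0$ \emph{elementary} if it is a disjoint union of smooth points of $X_0$ and of length two subschemes of the form
\begin{equation}\label{eq:double}
(x^2,\ yz-dx,\ z-c),\qquad c,d\neq0 .
\end{equation}
Near \eqref{eq:double}, the relative Hilbert scheme consists of the ideals
\begin{equation}\label{eq:chart}
\bigl(x^2-ax-b,\ \ yz-d(x-a),\ \ z-c-c'x\bigr),\qquad t=bd .
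\end{equation}
Here $a,b,c,c',d$ are free coordinates, and $E$ is given by $a^2+4b=0$. A general point with $b=0$ consists of one smooth point on $X_1$ and one on $X_2$.

\begin{lemma}\label{lem:chart}
The birational map $X^{[4]}\dashrightarrow Y$ is an open immersion near every elementary subscheme $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:chart}, the point $Z$ has a neighbourhood $O$ that is smooth over $\A^1$ and whose central fibre is birational to one component $Y_\lambda$. So every prime divisor of $O$ is a prime divisor of $Y$. Let $D_O$ be the divisor on $O$ corresponding to $D$.

Choose a formal section $\gamma\colon\mathrm{Spec}\,\kk[[t]]\to O$ through $Z$ that is not contained in $E$. It lifts to a section $\gamma'$ of $Y$, which meets exactly one component of $Y_0$, and meets it transversally. The orders of $\prod x_i$, $\prod y_i$ and $\prod z_i$ along $\gamma$ show that this component is $Y_\lambda$. Let $e$ and $e'$ be the intersection numbers of $\gamma$ and $\gamma'$ with $E$, computed on $O$ and on $Y$ respectively.

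For a general linear form $\ell$, consider the discriminant $g=\prod_{i<j}(\ell_i-\ell_j)^2$. It is regular on $Y$ and vanishes on $E$. On $O$, it is an equation for $E$ near $Z$. Therefore $e'\leqslant\ord_\gamma g=e$.

Choose a rational function $u\in H^0(Y,D)$ that generates $\cO(D)$ at $\gamma'(0)$. Then $\ord_\gamma u=\theta e'-h(\lambda)$. The effective divisor $\Div_O(u)+D_O$ thus has intersection number $\theta(e'-e)\leqslant0$ with $\gamma$, and so it misses $Z$.

Consequently $u'/u$ is regular at $Z$ for every $u'\in H^0(Y,D)$, and $O\dashrightarrow Y$ is a morphism near $Z$. It is a birational morphism of smooth varieties that contracts no divisor, so it is an open immersion.
\end{proof}

\subsubsection{}
Let $\sigma=\sum d\log x_i\wedge d\log y_i$. This is the nondegenerate form of Proposition \ref{prop:general}, and it is $\TT$-invariant.

\begin{lemma}\label{lem:fixed}
Let $G\subset\TT$ be a finite group preserving $t$, and let $F\not\subset Y_0$ be a component of its fixed locus. Then $F$ is smooth, $F_0$ is a reduced snc divisor, and $\sigma|_F$ is a nondegenerate relative logarithmic form.
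\end{lemma}

\begin{proof}
Since $\TT$ is connected, $G$ preserves each $Y_\lambda$. At a point of $F$ we can therefore choose local coordinates that are eigenvectors for $G$ and include equations of the components of $Y_0$. The subvariety $F$ is cut out by the non-invariant coordinates. As $F\not\subset Y_0$, the equations of the components are invariant. This gives the first two assertions.

The relative logarithmic tangent bundle of $F$ is the invariant part of that of $Y$. An invariant symplectic form is nondegenerate on the invariant part.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inequality}]
Let $\Delta$ be the triangle with vertices $e_1,e_2,e_3$, and put $m_{ij}=(e_i+e_j)/2$.

\textsc{Step 1.} We use the Klein four-group to select the two indices.

Let $G'\subset\TT$ be the group of sign changes with product $1$. Let $F'\subset Y$ be the closure of the locus of $G'$-orbits in $\{t\neq0\}$. It is a component of the fixed locus of $G'$. By Lemma \ref{lem:fixed}, it is a smooth toric variety for $\TT/G'$ with reduced central fibre, and it is proper over $\A^3/G'$.

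Its fan is therefore the cone over a triangulation of $\Delta$ that is unimodular for the lattice generated by the $e_i$ and the $m_{ij}$. Such a triangulation has these six points as its vertices, and it has three interior edges. Each interior edge is a median or a segment $m_{ij}m_{il}$. Any two medians cross. So $m_{ij}m_{il}$ is an edge for at least two indices $i$.

It suffices to prove $(*_i)$ for such an $i$. By symmetry, we may assume that $m_{12}m_{13}$ is an edge and prove that
\begin{equation}\label{eq:goal}
h(2,2,0)+h(2,0,2)\leqslant h(3,1,0)+h(1,1,2).
\end{equation}

\textsc{Step 2.} We restrict $D$ to a larger fixed locus.

Let $G\subset G'$ be generated by $(-1,-1,1)$, and write $m=m_{12}$. Let $F\subset Y$ be the closure of the locus of unions of two distinct $G$-orbits in $\{t\neq0\}$. It is a component of the fixed locus of $G$, and it contains $F'$.

Since $F$ is normal, the map $F\to S$ factors through a proper birational morphism $F\to(\A^3/G)^{(2)}$. By Lemma \ref{lem:fixed}, the form $\sigma^2\wedge d\log t$ generates $K_F+F_0$. It also generates the log canonical bundle of the target. So this morphism is crepant, and Lemma \ref{lem:lc} applies to the lc places of $(F,F_0)$.

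The lattice of $\A^3/G$ is $\Lambda=\ZZ^3+\ZZ m$, and its points in $\Delta$ are $e_1,e_2,e_3,m$. For a rational point $p=(p_1,p_2)\in\Delta^2$, let $v_p$ be the corresponding monomial valuation on $F$, scaled so that $v_p(t)=1$. Put
\[
\Psi(p)=v_p(D|_F).
\]
Since $D$ is globally generated, $\Psi(p)$ is the maximum of $-v_p(u|_F)$ over those $u\in H^0(Y,D)$ with $u|_F\neq0$. Each $u$ is regular on $S\setminus S_0$, so $u|_F$ is a Laurent polynomial on the torus of $(\A^3/G)^2$. Thus $\Psi$ is a maximum of affine functions, and it is \emph{convex}.

By Lemma \ref{lem:lc}, every component of $F_0$ is given by $v_p$ for some $p_1,p_2\in\{e_1,e_2,e_3,m\}$. We denote this component by $F_{p_1,p_2}$. It lies in $Y_{2p_1+2p_2}$.

A general $G$-orbit degenerating along $e_i$ tends to two smooth points of $X_i$. One degenerating along $m$ tends to a subscheme \eqref{eq:double}. So for each such $p$ the general limit is elementary. By Lemma \ref{lem:chart}, all the components $F_{p_1,p_2}$ occur, and we can compute on them using \eqref{eq:chart}. In that chart the fixed locus of $G$ is $a=c'=0$, and $E$ restricts to the divisor $b=0$ with multiplicity one. Hence
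\begin{equation}\label{eq:values}
\Psi(p_1,p_2)=h(2p_1+2p_2)-\theta\cdot\#\{i\mid p_i=m\}.
\end{equation}

\textsc{Step 3.} We show that $F_{m,m}$ meets $F_{e_1,e_3}$, and we identify the resulting lc place.

A general $G'$-orbit degenerating along $m_{12}$ tends to two disjoint subschemes \eqref{eq:double}, with opposite values of $c$. By Lemma \ref{lem:chart}, the divisor of $F'$ given by $m_{12}$ lies in $F_{m,m}$.

The divisor of $F'$ given by $m_{13}$ lies in $Y_{(2,0,2)}$. The only component of $F_0$ contained in $Y_{(2,0,2)}$ is $F_{e_1,e_3}$. These two divisors of $F'$ meet, because $m_{12}m_{13}$ is an edge. Hence $F_{m,m}\cap F_{e_1,e_3}$ is non-empty.

Let $W$ be a component of this intersection, and let $w$ be the valuation obtained by blowing up $W$ in $F$. It is an lc place with $w(t)=2$. By Lemma \ref{lem:lc}, we have $w=2v_q$ for some $q=(q_1,q_2)$ with $2q_1,2q_2\in\Lambda$. Evaluating $w$ on $\prod x_i$, $\prod y_i$ and $\prod z_i$ gives
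\[
q_1+q_2=(1,\tfrac12,\tfrac12).
\]

Let $\eta_1,\eta_2$ be the values of the $G$-invariant function $y^2$ on the two orbits. The function $\eta_1+\eta_2$ is regular on $F$ and vanishes on $F_{m,m}$. So $w(\eta_1+\eta_2)\geqslant1$. As $w$ is monomial, the second coordinates of $q_1$ and $q_2$ are both at least $1/4$. They are therefore both equal to $1/4$.

The third coordinates lie in $\frac12\ZZ$, so they are $0$ and $1/2$. After reordering,
\[
q_1=(\tfrac34,\tfrac14,0)=\frac{e_1+m}2,\qquad q_2=(\tfrac14,\tfrac14,\tfrac12)=\frac{m+e_3}2 .
\]

\textsc{Step 4.} We apply convexity.

At the generic point of $W$, the function $z$ is nonzero on the first orbit and zero on the second. Over $t\neq 0$, the divisor $E$ meets $F$ only where the two orbits coincide. So no horizontal component of $E|_F$ contains $W$.

Near the generic point of $W$, the divisor $D|_F$ is thus supported on $F_{m,m}$ and $F_{e_1,e_3}$. Since $q$ is the midpoint of $(e_1,m)$ and $(m,e_3)$, we obtain
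\[
\Psi(m,m)+\Psi(e_1,e_3)=w(D|_F)=2\Psi(q)\leqslant\Psi(e_1,m)+\Psi(m,e_3).
\]
Substitute \eqref{eq:values}. The term $-2\theta$ appears on both sides and cancels, leaving \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the obstruction}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
Suppose that $\pi\colon Y\to X^{(n)}$ is a semistable crepant model with $n\geqslant 6$. Let $P\in X_1\cap X_2\cap X_3$ be a triple point.

\textsc{Step 1.} We choose an ample divisor.

The class group of a local log regular ring is generated by the components of its boundary \cite[Theorem 5.7]{Is}. Apply this to $X^n$ at $(P,\dots,P)$, which is the only point over $nP$, and push forward. It follows that every Weil divisor on $X^{(n)}$ has a multiple that is linearly equivalent, near $nP$, to a divisor supported on $X_0^{(n)}$.

We use this for the pushforward of a $\pi$-ample divisor. By Proposition \ref{prop:general}(i), there are a neighbourhood $O$ of $nP$ and a divisor
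\[
D=\sum_{\lambda\in\NN^3,\ |\lambda|=n}h(\lambda)Y_\lambda-\theta E
\]
that is $\pi$-ample over $O$. We have $\theta>0$, because $E$ is negative on the curves contracted by the Hilbert--Chow morphism.

Ampleness is an open condition. So we may perturb and rescale $D$ to arrange that
\begin{equation}\label{eq:generic}
h(\alpha)+h(\beta)\neq h(\gamma)+h(\delta)\quad\text{for all distinct }\alpha,\beta,\gamma,\delta .
\end{equation}
We may also assume that $\bigoplus_k\pi_*\cO(kD)$ is generated in degree one over $O$.

\textsc{Step 2.} We extract local models of degree $4$.

Let $\mu\in\NN^3$ with $|\mu|=n-4$. The set $O$ contains a cycle $4P+Q_1+\dots+Q_{n-4}$ in which the $Q_j$ are distinct smooth points of $X_0$, with $\mu_i$ of them on $X_i$. Near this cycle, $X^{(n)}$ is \'etale locally isomorphic to $S\times\A^{2n-8}$ near its origin. The component with index $\mu+\lambda$ corresponds to the component $S_\lambda$ of $S_0$.

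Let $R_k$ be the finite $\kk[S]$-module of functions $u\in\kk[S][1/t]$ such that
\[
\ord_E u\geqslant k\theta,\qquad \ord_{S_\lambda}u\geqslant-k\,h(\mu+\lambda)\quad\text{for all }\lambda .
\]
Such valuative conditions are compatible with smooth base change. By Proposition \ref{prop:general}(i), the pullback of $R_k$ therefore corresponds to $\pi_*\cO(kD)$.

The torus $\TT$ acts on $\bigoplus R_k$, and its scalar subgroup contracts $S$ to the origin. The cokernel of $R_1^{\otimes k}\to R_k$ has $\TT$-invariant support that misses the origin, so it vanishes. Thus $Y^\mu=\mathrm{Proj}\bigoplus R_k$ is projective over $S$. It is the Hilbert scheme over $t\neq0$, because $-E$ is ample there.

Along the fibre over the origin, $Y^\mu\times\A^{2n-8}$ is \'etale locally isomorphic to $Y$, compatibly with the labelling of the components. The locus where $Y^\mu$ fails to be smooth, semistable or crepant is closed and $\TT$-invariant, and it misses this fibre. By properness it is empty.

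So Proposition \ref{prop:inequality} applies to $Y^\mu$ and the function $\lambda\mapsto h(\mu+\lambda)$. Call the pair $(\mu,i)$ \emph{bad} if $(*_i)$ fails for this function. We have shown:
\begin{enumerate}
\item[(a)] For each $\mu$, at most one pair $(\mu,i)$ is bad.
\end{enumerate}

\textsc{Step 3.} We compare neighbouring values of $\mu$.

Let $\nu\in\NN^3$ with $|\nu|=n-5$. If $(\nu+e_2,1)$ is not bad, then
\[
h\bigl(\nu+(2,3,0)\bigr)+h\bigl(\nu+(2,1,2)\bigr)\leqslant h\bigl(\nu+(3,2,0)\bigr)+h\bigl(\nu+(1,2,2)\bigr).
\]
If $(\nu+e_1,2)$ is not bad, we get the same inequality with the first two coordinates exchanged. This is exactly the reverse inequality. By \eqref{eq:generic}, the two cannot both hold. The same argument applies to any two indices, so:
\begin{enumerate}
\item[(b)] For each $\nu$ and all $i\neq j$, at least one of $(\nu+e_j,i)$ and $(\nu+e_i,j)$ is bad.
\end{enumerate}

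\textsc{Step 4.} We show that (a) and (b) are incompatible.

Translating by $(n-6)e_1$, we may assume that $|\mu|=2$ and $|\nu|=1$. Fix $i$, let $j,l$ be the other two indices, and take $\nu=e_i$. By (a), one of $(2e_i,j)$ and $(2e_i,l)$ is not bad. By (b), one of $(e_i+e_j,i)$ and $(e_i+e_l,i)$ is then bad.

As $i$ varies, this gives three bad pairs. By (a), their first entries are distinct, so they are the three points $e_1+e_2$, $e_1+e_3$ and $e_2+e_3$. Hence the unique bad index of each $e_i+e_j$ belongs to $\{i,j\}$.

But (b), with $\nu=e_3$, says that $(e_2+e_3,1)$ or $(e_1+e_3,2)$ is bad. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
If there is no triple point, take $Y=H^n_{X/C}$.

Conversely, let $Y$ be as in the statement. The variety $X^{(n)}$ has canonical singularities, and its canonical bundle is ample over $C$. So it is the canonical model of $Y$ over $C$. Since $K_Y$ is nef and big over $C$, the base point free theorem \cite[Theorem 3.24]{KM} gives a crepant morphism $Y\to X^{(n)}$. This is a semistable crepant model. By Theorem \ref{thm:obstruction}, there is no triple point.
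\end{proof}

Canonically polarized degenerations with a triple point do exist. Start from any semistable degeneration with a triple point. Take the double cover branched along a general member of $|2L|$, with $L$ sufficiently ample, and shrink $C$.

\section{Extension of Nagai's construction in degree two}\label{sec:two}

Nagai \cite{Na1} resolves $X^{[2]}$, in the absence of triple points, by blowing up components of its central fibre. The same idea works in general, provided the components are taken in a suitable order.

\begin{proof}[Proof of Proposition \ref{prop:two}]
Starting from $X^{[2]}$, take successive normalized blowups of the strict transforms of the components of the central fibre. Begin with all the components $\mathrm{Hilb}^2(X_v)$, and then take the others in any order. We check the result locally.

Near a reduced subscheme, $X^{[2]}$ is \'etale locally toric, and its polytope is a product of two simplices. Every full-dimensional simplex spanned by vertices of such a product is unimodular. So the normalized blowup of the divisor of a vertex is the pulling subdivision at that vertex, and the process ends with a unimodular triangulation. The only distinct vertices belonging to the same global component are pairs $(u,v)$ and $(v,u)$. They are separated as soon as $(u,u)$ or $(v,v)$ has been pulled. Hence the result is smooth and its central fibre is snc.

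Near a non-reduced subscheme, it suffices to treat the model $t=xyz$. By symmetry we may use the chart of ideals
\[
\bigl(x^2-ax-b,\ \ y-\alpha-c(x-a),\ \ z-\beta-d(x-a)\bigr).
\]
Reducing $xyz$ modulo this ideal shows that $X^{[2]}$ is given by
\[
\alpha\beta+bcd=0,\qquad t=b(\alpha d+\beta c-acd).
\]
The first round of blowups has centres $(\alpha,c)$ and $(\beta,d)$, and both blowups are small.

In the chart $\alpha=cp$, $\beta=dq$, the coordinates are $a,c,d,p,q$, and
\[
t=-cdpq\,(p+q-a).
\]
In the chart $c=\alpha p$, $\beta=dq$, the coordinates are $a,b,d,\alpha,p$, and
\[
t=\alpha bd\,(1-ap-bp^2).
\]
The third chart is symmetric to this one. In the fourth, $c=\alpha p$ and $d=\beta q$ with $1+bpq=0$, so it is contained in the first.

In each chart the total space is smooth and the central fibre is reduced with normal crossings. Its branches belong to distinct components of $X_0^{(2)}$. The later blowups have Cartier centres here and change nothing.

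Finally, the only divisor contracted by the resulting morphism to $X^{(2)}$ is $E$, which has discrepancy zero. So the morphism is crepant.
\end{proof}

\end{document}
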